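\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{referthmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title[Bilinear oscillatory Fourier multipliers: a short proof]
{A short proof of the boundedness of bilinear oscillatory Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Bilinear Fourier multipliers, oscillatory multipliers,
Carleson measures}

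\subjclass[2020]{42B15, 42B20}

\begin{abstract}
The boundedness theorem of Kato, Miyachi, Shida, and Tomita for the
bilinear multipliers $e^{i(|\xi|^s+|\eta|^s)}\sigma(\xi,\eta)$ is given a
short proof, which covers all exponents and all endpoints. The proof rests
on one Carleson measure estimate, obtained from Plancherel's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We fix a dimension $n\ge 1$ and a real number $s>0$, $s\neq 1$.

A bounded function $\mu$ on $\R^n$ acts on Schwartz functions by
$\mu(D)f=(\mu\widehat f\,)^{\vee}$, where
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\vee$ is the inverse
transform. The decay needed to compensate for a factor $e^{i|\xi|^s}$ in
$\mu$ was determined by Sj\"olin and Miyachi. In the statement below,
$\varphi$ is the cutoff function of Notation \ref{notation}.

\begin{referthmA}[\cite{Sjolin, Miyachi}]
For $1\le p\le\infty$, the condition $m\le -ns|1/p-1/2|$ is necessary and
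sufficient for $e^{i|D|^s}(1-\varphi(D))|D|^m$ to act boundedly on $H^p$
(on $BMO$ if $p=\infty$).
\end{referthmA}

Our reference for the Hardy spaces $H^p$ and for $BMO$ is \cite{Stein}.
In particular, $H^1\subset L^1$, and $H^p$ means $L^p$ for $1<p\le\infty$.

We turn to bilinear operators. Given a bounded function $\sigma$ on
$\R^{2n}$ and $f,g\in\calS(\R^n)$, put
\begin{align*}
T_\sigma(f,g)(x)
&=\frac{1}{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}
\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta,
\\
T^s_\sigma(f,g)&=T_\sigma\big(e^{i|D|^s}f,\,e^{i|D|^s}g\big).
\end{align*}
Boundedness in $X\times Y\to Z$ refers to the inequality
$\|T^s_\sigma(f,g)\|_Z\le C\|f\|_X\|g\|_Y$ for $f\in\calS\cap X$ and
$g\in\calS\cap Y$. The symbols are taken from the following class.

\begin{defn}
Let $m\in\R$. A smooth function $\sigma$ belongs to $S^m_{1,0}(\R^{2n})$
if, for every $N$,
\[
\|\sigma\|_{m,N}=\max_{|\gamma|\le N}\,\sup_{\xi,\eta}\,
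(1+|\xi|+|\eta|)^{|\gamma|-m}
\big|\partial^\gamma_{\xi,\eta}\sigma(\xi,\eta)\big|<\infty .
\]
\end{defn}

The wave phase $|\xi|+|\eta|$, which is not our subject, was studied by
Grafakos--Peloso \cite{GP}, Rodr\'iguez-L\'opez--Rule--Staubach \cite{RRS},
and Kato--Miyachi--Tomita \cite{KMT}. For $s\ne1$,
Bergfeldt--Rodr\'iguez-L\'opez--Rule--Staubach showed that it is enough to
add the two orders given by Theorem A. We quote their result in the form of
\cite[Theorem 1.2]{KMST}, where a lower bound on $r$ is removed. We write
$X_r=L^r$ for $r<\infty$ and $X_\infty=BMO$.

\begin{thm}[{\cite[Theorem 1.4 and Remark 1.5]{BRRS}}]\label{thm_BRRS}
If $1\le p,q\le\infty$, $1/r=1/p+1/q$, and
$m=-ns(|1/p-1/2|+|1/q-1/2|)$, then every $T^s_\sigma$ with
$\sigma\in S^m_{1,0}(\R^{2n})$ is bounded in $H^p\times H^q\to X_r$.
\end{thm}

Kato--Miyachi--Shida--Tomita \cite{KMST} found that less decay suffices
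when $2$ lies strictly between $p$ and $q$. The lines $1/p=1/2$, $1/q=1/2$,
and $1/p+1/q=1$ cut the square of exponents into six closed polygons, which
we label as in \cite{KMST}.
\begin{center}
\begin{tikzpicture}[scale=0.7]
\draw[-stealth] (0,0)--(7,0) node[below]{$1/p$};
\draw[-stealth] (0,0)--(0,7) node[left]{$1/q$};
\draw[thick] (0,0) rectangle (6,6);
\draw[thick] (3,0)--(3,6) (0,3)--(6,3) (0,6)--(6,0);
\foreach \x in {0,3,6}{\foreach \y in {0,3,6}{\fill (\x,\y) circle (3.5pt);}}
\node[below left] at (0,0) {$0$};
\node[below] at (3,-0.1) {$1/2$};
\node[below] at (6,-0.1) {$1$};
\node[left] at (-0.1,3) {$1/2$};
\node[left] at (-0.1,6) {$1$};
\node at (1.5,1.5) {I};
\node at (4.5,4.5) {II};
\node at (4,1) {III};
\node at (5,2) {IV};
\node at (1,4) {V};
\node at (2,5) {VI};
\end{tikzpicture}
\end{center}
Thus $p,q\ge2$ in I and $p,q\le2$ in II. We have $p\le2\le q$ in III and
IV, and $q\le2\le p$ in V and VI; of these four, III and V are the ones with
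$1/p+1/q\le1$. With $a=|1/p-1/2|$, $b=|1/q-1/2|$, and $\tau=\min\{s,1\}$, set
\[
m_s(p,q)=
\begin{cases}
-ns(a+b) & \text{on I and II},\\
-ns\big((1-\tau)a+b\big) & \text{on III and VI},\\
-ns\big(a+(1-\tau)b\big) & \text{on IV and V}.
\end{cases}
\]
Our aim is a short proof of the main theorem of \cite{KMST}.

\begin{thm}[{\cite[Theorem 1.3]{KMST}}]\label{thm_main}
If $1\le p,q\le\infty$, $1/r=1/p+1/q$, and $m=m_s(p,q)$, then every
$T^s_\sigma$ with $\sigma\in S^m_{1,0}(\R^{2n})$ is bounded in
$H^p\times H^q\to X_r$.
\end{thm}

The order $m_s(p,q)$ cannot be raised in I, II, IV, and VI. This is a
separate result, \cite[Theorem 1.4]{KMST}, which we do not reprove.

In \cite{KMST}, Theorem \ref{thm_main} is obtained by interpolating Theorem
\ref{thm_BRRS} with an estimate at $(p,q)=(1,\infty)$. The former is derived
there from Theorem A and the flag paraproduct estimates of \cite{KMT}. The
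latter uses kernel asymptotics given by the stationary phase method, a
Fourier series expansion of $\sigma$, and estimates for atoms on dyadic
annuli, for four kinds of products in each of the ranges $s<1$ and $s>1$.
The sequel \cite{KMST2}, on a different phase, builds on the same kernel
estimates.

Of these steps we keep only the interpolation. We measure functions of
frequency at most $2^j$ by their $L^2$ averages over balls of radius
$2^{j(s-1)}$. Plancherel's theorem then produces a Carleson measure (Lemma
\ref{lem_Carleson}). Since the inputs of that lemma may vary with $j$ and
are controlled only through those averages, it can be dualized to an $H^1$
estimate strong enough for $(p,q)=(1,\infty)$. The lemma settles all eight
outer vertices in the picture, and for them we need no cancellation between
the dyadic pieces of $\sigma$. At the central vertex the oscillation plays
no role. Neither Theorem A nor Theorem \ref{thm_BRRS} is used, and the
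latter is recovered.

Several ingredients have precedents. The observation that the gain at
$(1,\infty)$ comes from local $L^2$ norms of the second factor belongs to
\cite{KMST}; our Lemma \ref{lem_S} (2) is a variant of Lemmas 4.4 (2) and
4.5 there, and a weighted Plancherel argument occurs in the proof of Lemma
4.1 there. Carleson measures generated by oscillatory operators are used in
\cite{BRRS} for the targets $L^2$ and $bmo$, following Coifman--Meyer
\cite{CM-Ast}. The use of $L^2$-based amalgam norms for Schr\"odinger groups
goes back to Jensen--Nakamura \cite{JN}; see also D'Ancona--Nicola
\cite{DN}. For the improved summability of the dyadic pieces of linear
oscillatory operators, see Pramanik--Rogers--Seeger \cite{PRS}.

Section \ref{sec_local} treats a single dyadic piece of $e^{i|D|^s}$, and
Section \ref{sec_lemmas} contains the Carleson measure estimate. The nine
vertices are dealt with in Section \ref{sec_vertices}, and the interpolation
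is carried out in Section \ref{sec_proof}. It remains here to fix the
notation and to list the classical results that we use.

\begin{notation}\label{notation}
The indices $j,k$ run over $\N_0=\{0,1,2,\dots\}$ unless another range is
indicated. Constants implied by $\lesssim$ and $\approx$ depend only on $n$,
$s$, the exponents, and the function $\varphi$. This is a fixed real even
function in $C_0^\infty(\R^n)$, equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$. We put $\varphi_j=\varphi(2^{-j}\cdot)$ for $j\in\Z$,
$\psi_0=\varphi$, $\psi_k=\varphi_k-\varphi_{k-1}$ for $k\ge1$, and
\[
R_j=2^{j(s-1)},\qquad \Lambda_j=2^{jns/2},\qquad
\omega_j(x)=2^{jn}(1+2^j|x|)^{-2n}.
\]
The letter $M$ stands for the Hardy--Littlewood maximal operator, and
$u^\#(x)=\sup_{B\ni x}|B|^{-1}\int_B|u-u_B|$, where $u_B$ is the mean of $u$
over the open ball $B$. Thus $\|u\|_{BMO}=\sup u^\#$. For a sequence
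$v=(v_j)$ of continuous functions, let
\[
v^*(x)=\sup_{j}\ \sup_{|y-x|<2^{-j}}|v_j(y)|.
\]
For a single function $f$, we write $f^*$ for $v^*$ with
$v_j=\varphi_{j+1}(D)f$.
\end{notation}

\begin{enumerate}
\item[(F1)] \emph{Maximal functions} \cite{FS}, \cite[Chapters I, III,
IV]{Stein}. The operator $M$ is bounded on $L^2$, and
$\|f^*\|_{L^p}\lesssim\|f\|_{H^p}$ for $p=1,2$. If $1<p<\infty$ and
$u\in L^p$, then $\|u^\#\|_{L^p}\approx\|u\|_{L^p}$. The dual of $H^1$ is
$BMO$.

\item[(F2)] \emph{Carleson's inequality} \cite[Chapter II, Section
2]{Stein}. Suppose that $w_j\ge0$ and
$\sum_{j:\,2^j\rho\ge1}\int_{B(x,\rho)}w_j\le A\rho^n$ for all $x$ and all
$\rho>0$. Then $\sum_j\int w_j|v_j|\lesssim A\|v^*\|_{L^1}$. As $j\ge0$,
only the radii $\rho\le1$ need to be checked, because a larger ball is
covered by $O(\rho^n)$ unit balls.

\item[(F3)] \emph{The Coifman--Meyer theorem on $L^2\times L^2$}
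\cite{CM-Ast, CM-AIF, GT}. For some $N=N(n)$,
$\|T_\sigma(f,g)\|_{L^1}\lesssim\|\sigma\|_{0,N}\|f\|_{L^2}\|g\|_{L^2}$.
We fix such an $N\ge4n$ and abbreviate $\|\sigma\|_{m,N}$ to $\|\sigma\|_m$.

\item[(F4)] \emph{Complex interpolation spaces} \cite{Calderon, FS, JJ}. If
$p_0,p_1$ both lie in $[1,2]$ or both lie in $[2,\infty]$, $0<\theta<1$, and
$1/p=(1-\theta)/p_0+\theta/p_1$, then $[H^{p_0},H^{p_1}]_\theta=H^p$ with
equivalent norms.
\end{enumerate}

\section{Local $L^2$ estimates for $e^{i|D|^s}\psi_k(D)$}\label{sec_local}

For $u\in L^\infty$ and $R>0$, define
\[
[u]_R=\sup_{x\in\R^n}\Big(R^{-n}\int_{B(x,R)}|u|^2\Big)^{1/2}.
\]
Clearly $[u]_R\lesssim\|u\|_{L^\infty}$. For all $\rho,R>0$ we also have
\begin{align}
[K*u]_R&\le\|K\|_{L^1}[u]_R, \label{conv}\\
[u]_\rho&\lesssim(1+R/\rho)^{n/2}[u]_R, \label{scale}\\
\big\|\omega_j*|u|\big\|_{L^\infty}&\lesssim[u]_{2^{-j}}. \label{sup}
\end{align}
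Here \eqref{conv} is Minkowski's inequality. For \eqref{scale}, enlarge the
ball if $\rho\le R$, and cover it by $O((\rho/R)^n)$ balls of radius $R$
otherwise. For \eqref{sup}, tile $\R^n$ by cubes of side $2^{-j}$ and use
the Cauchy--Schwarz inequality on each cube.

\begin{lem}\label{lem_ul}
If $\mu\in C_0^\infty(\R^n)$ and $|\partial^\alpha\mu|\lesssim R^{|\alpha|}$
for $|\alpha|\le n$, then $[\mu(D)u]_R\lesssim[u]_R$ for all $u\in L^\infty$.
\end{lem}

\begin{proof}
By dilation and translation, we may take $R=1$ and consider only the ball
$B=B(0,1)$. For $h\in C_0^\infty(B)$, Plancherel's theorem and the Leibniz
rule give
\[
\big\|(1+|x|)^n\,\overline\mu(D)h\big\|_{L^2}
\approx\sum_{|\alpha|\le n}
\big\|\partial^\alpha(\overline\mu\,\widehat h)\big\|_{L^2}
\lesssim\sum_{|\alpha|\le n}\|x^\alpha h\|_{L^2}
\lesssim\|h\|_{L^2}.
\]
Therefore
$|\langle\mu(D)u,h\rangle|=|\langle u,\overline\mu(D)h\rangle|
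\lesssim\|(1+|x|)^{-n}u\|_{L^2}\|h\|_{L^2}\lesssim[u]_1\|h\|_{L^2}$.
\end{proof}

Put $W_k=e^{i|D|^s}\psi_k(D)$. For $k\ge1$ its kernel is a Schwartz
function. The kernel of $W_0$ is integrable. To see this, let
$\chi=|\xi|^s(\varphi-\varphi_{-1})\in C_0^\infty$. The series
$|\xi|^s\varphi_1(\xi)=\sum_{k=-\infty}^{1}2^{ks}\chi(2^{-k}\xi)$ converges
absolutely in the Banach algebra $\mathcal FL^1$, whose norm is dilation
invariant. Hence
$e^{i|\xi|^s}\varphi=\sum_{l\ge0}\varphi\,(i|\xi|^s\varphi_1)^l/l!$ belongs
to $\mathcal FL^1$.

\begin{prop}\label{prop_W}
For $k\in\N_0$, $\rho>0$, and $u\in L^\infty$,
\[
[W_ku]_\rho\lesssim\min\{2^{ks},\,1+R_k/\rho\}^{n/2}\,[u]_{R_k}.
\]
\end{prop}

\begin{proof}
We have $[W_ku]_{R_k}\lesssim[u]_{R_k}$. For $k=0$ this follows from
\eqref{conv}. For $k\ge1$ it follows from Lemma \ref{lem_ul}, since
$|\xi|\approx2^k$ on $\supp\psi_k$ and $2^{-k}\le R_k$, so that
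$|\partial^\alpha(e^{i|\xi|^s}\psi_k)|\lesssim R_k^{|\alpha|}$. Now
\eqref{scale} gives the bound with $1+R_k/\rho$. Moreover,
$|W_ku|=|\varphi_{k+1}(D)W_ku|\lesssim\omega_k*|W_ku|$. Hence \eqref{sup}
and the bound just proved give
\[
[W_ku]_\rho\lesssim\|W_ku\|_{L^\infty}\lesssim[W_ku]_{2^{-k}}
\lesssim2^{kns/2}[u]_{R_k}. \qedhere
\]
\end{proof}

\section{Lemmas}\label{sec_lemmas}

The operators that will dominate $T^s_\sigma$ are built from the partial
sums of the $W_k$:
\[
S_j=e^{i|D|^s}\varphi_j(D)=\sum_{k=0}^jW_k,\qquad P_ju=\omega_j*|S_ju|.
\]
The kernel of $S_j$ is even, integrable, bounded, and continuous. So $S_j$
maps $L^1+L^\infty$ boundedly into the space $C_b$ of bounded continuous
functions.

\begin{lem}\label{lem_S}
Let $u\in L^\infty$ and $\varepsilon=n\tau/4$.
\begin{enumerate}
\item If $0<\rho\le1$, then
$[P_ju]_\rho\lesssim[S_ju]_\rho
\lesssim\Lambda_j(2^j\rho)^{-\varepsilon}[u]_{R_j}$.
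\item $[P_ju]_{R_j}\lesssim[S_ju]_{R_j}
\lesssim\Lambda_j^{1-\tau}\|u\|_{L^\infty}$.
\end{enumerate}
\end{lem}

\begin{proof}
In both assertions the first inequality is \eqref{conv}.

(1) Let $0\le k\le j$. We have
\[
\min\{2^{ks},1+R_k/\rho\}
=2^{ks}\min\{1,\,2^{-ks}+(2^k\rho)^{-1}\}
\lesssim2^{ks}(2^k\rho)^{-\tau/2}.
\]
Indeed, use the first entry of the minimum if $2^k\rho\le1$, and otherwise
the second entry together with $2^{-ks}\le(2^k\rho)^{-s}$. Thus Proposition
\ref{prop_W} yields
$[W_ku]_\rho\lesssim(2^k\rho)^{-\varepsilon}\Lambda_k[u]_{R_k}$.
By \eqref{scale},
\[
\Lambda_k[u]_{R_k}
\lesssim\big(2^{-(j-k)s}+2^{-(j-k)}\big)^{n/2}\Lambda_j[u]_{R_j}
\lesssim2^{-2\varepsilon(j-k)}\Lambda_j[u]_{R_j}.
\]
Hence $[W_ku]_\rho\lesssim
2^{-\varepsilon(j-k)}(2^j\rho)^{-\varepsilon}\Lambda_j[u]_{R_j}$, and we sum
over $k$.

(2) Let $s>1$. The symbol $e^{i|\xi|^s}(\varphi_j-\varphi)$ of $S_j-W_0$ is
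supported in $\{1\le|\xi|\le2^{j+1}\}$ and satisfies the hypothesis of Lemma
\ref{lem_ul} with $R=R_j\ge1$. With \eqref{conv} for $W_0$, this gives
$[S_ju]_{R_j}\lesssim\|u\|_{L^\infty}$.

Let $s<1$. Then Proposition \ref{prop_W} gives
\[
[S_ju]_{R_j}
\lesssim\sum_{k=0}^j\min\{2^{ks},2^{(j-k)(1-s)}\}^{n/2}\|u\|_{L^\infty}
\lesssim2^{js(1-s)n/2}\|u\|_{L^\infty},
\]
because the terms decrease geometrically on both sides of $k=(1-s)j$.
\end{proof}

From now on the cases $s<1$ and $s>1$ need not be distinguished.

\begin{lem}\label{lem_Carleson}
Let $u_j\in L^\infty$, $j\in\N_0$, and $A=\sup_j[u_j]_{R_j}<\infty$.
\begin{enumerate}
\item For every sequence $v=(v_j)$ of continuous functions,
\[
\sum_j\Lambda_j^{-1}\int\big(|S_ju_j|+P_ju_j\big)|v_j|\,dx
\lesssim A\|v^*\|_{L^1}.
\]
\item For every $f\in H^1$,
\[
\sum_j\Lambda_j^{-1}\int P_jf\,|u_j|\,dx\lesssim A\|f\|_{H^1}.
\]
\end{enumerate}
\end{lem}

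\begin{proof}
(1) Put $w_j=\Lambda_j^{-1}(|S_ju_j|+P_ju_j)$. For $\rho\le1$, the
Cauchy--Schwarz inequality and Lemma \ref{lem_S} (1) give
\[
\sum_{j:\,2^j\rho\ge1}\int_{B(x,\rho)}w_j
\lesssim A\rho^n\sum_{j:\,2^j\rho\ge1}(2^j\rho)^{-\varepsilon}
\lesssim A\rho^n ,
\]
so (F2) applies.

(2) Let $\widetilde u_j=(\omega_j*|u_j|)\,\overline{\operatorname{sgn}S_jf}$.
By \eqref{conv}, $[\widetilde u_j]_{R_j}\lesssim A$. Since $\omega_j$ and
the kernel of $S_j$ are even and $S_j=S_j\varphi_{j+1}(D)$, we have
\[
\int P_jf\,|u_j|\,dx=\int S_jf\,\widetilde u_j\,dx
=\int\varphi_{j+1}(D)f\;S_j\widetilde u_j\,dx .
\]
Apply (1) to $\widetilde u_j$ and $v_j=\varphi_{j+1}(D)f$, and use
$\|f^*\|_{L^1}\lesssim\|f\|_{H^1}$.
\end{proof}

\section{Boundedness for $p,q\in\{1,2,\infty\}$}\label{sec_vertices}

Until the last step of the proof we assume $\sigma\in C_0^\infty(\R^{2n})$.
Then $T_\sigma$ acts on bounded functions by
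$T_\sigma(u,v)(x)=\iint\sigma^\vee(x-y,x-z)u(y)v(z)\,dydz$. If
$|\xi|,|\eta|\le2^J$ on $\supp\sigma$, then
\[
T^s_\sigma(f,g)=T_\sigma(S_Jf,S_Jg).
\]
The right side does not depend on the choice of $J$, and it extends
$T^s_\sigma$ to a bounded bilinear map from
$(L^1+L^\infty)\times(L^1+L^\infty)$ to $C_b$. The estimate to be proved is
\begin{equation}\label{goal}
\|T^s_\sigma(f,g)\|_{X_r}\lesssim\|\sigma\|_{m}\|f\|_{H^p}\|g\|_{H^q},
\qquad m=m_s(p,q),
\end{equation}
for all $\sigma\in C_0^\infty(\R^{2n})$, $f\in H^p$, and $g\in H^q$.

\begin{prop}\label{prop_vertices}
The estimate \eqref{goal} holds if $p,q\in\{1,2,\infty\}$.
\end{prop}

To prove this, normalize $\|\sigma\|_m=\|f\|_{H^p}=\|g\|_{H^q}=1$. Put
$\Phi_j(\xi,\eta)=\varphi_{j-1}(\xi)\varphi_{j-1}(\eta)$ and write $\sigma$
as the finite sum of
\[
\sigma_0=\sigma\Phi_0,\qquad\sigma_j=\sigma(\Phi_j-\Phi_{j-1}),\quad j\ge1.
\]
On $\supp\sigma_j$ we have
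\begin{equation}\label{pieces}
|\xi|,|\eta|\le2^j,\qquad 1+|\xi|+|\eta|\approx2^j,\qquad
|\partial^\gamma\sigma_j|\lesssim2^{j(m-|\gamma|)}\quad(|\gamma|\le N).
\end{equation}
Integrating by parts $4n$ times, we get
$|\sigma_j^\vee(y,z)|\lesssim2^{jm}\omega_j(y)\omega_j(z)$. Consequently
\begin{equation}\label{pointwise}
|T^s_{\sigma_j}(f,g)|=|T_{\sigma_j}(S_jf,S_jg)|\lesssim2^{jm}P_jf\,P_jg.
\end{equation}
By the symmetry between $f$ and $g$, the following cases are exhaustive.

\subsection{Case $p=q=2$}
Here $m=0$ and $e^{i|D|^s}$ is unitary on $L^2$, so \eqref{goal} is (F3).

\subsection{Case $p=1$, $q=\infty$}
Here $2^{jm}=\Lambda_j^{-1}\Lambda_j^{\tau-1}$. By Lemma \ref{lem_S} (2),
the functions $u_j=\Lambda_j^{\tau-1}P_jg$ satisfy $[u_j]_{R_j}\lesssim1$.
Hence \eqref{pointwise} and Lemma \ref{lem_Carleson} (2) give
\[
\|T^s_\sigma(f,g)\|_{L^1}\lesssim\sum_j\Lambda_j^{-1}\int P_jf\,u_j\,dx
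\lesssim1 .
\]

\subsection{Case $p\in\{1,\infty\}$, $q\in\{2,p\}$}
If $q=2$, then $2^{jm}=\Lambda_j^{-1}$ and we put $G_j=P_jg$. If $q=p$, then
$2^{jm}=\Lambda_j^{-2}$ and we put $G_j=\Lambda_j^{-1}P_jg$. In either case
\eqref{pointwise} reads
\[
|T^s_{\sigma_j}(f,g)|\lesssim\Lambda_j^{-1}P_jf\,G_j .
\]
The function $G=\sup_jG_j$ satisfies $\|G\|_{L^q}\lesssim1$. For $q=1$, this
follows from Lemma \ref{lem_Carleson} (2) with $u_j=1$. For $q=2$, it
follows from $G\lesssim M(M(e^{i|D|^s}g))$. For $q=\infty$, it follows from
\eqref{sup} and Lemma \ref{lem_S} (1) with $\rho=2^{-j}$.

If $p=1$, then H\"older's inequality and Lemma \ref{lem_Carleson} (2) with
$u_j=1$ give
\[
\|T^s_\sigma(f,g)\|_{L^r}
\lesssim\Big\|\sum_j\Lambda_j^{-1}P_jf\Big\|_{L^1}\|G\|_{L^q}\lesssim1 .
\]

If $p=\infty$, then $r=q\in\{2,\infty\}$, and we test against $h\in H^{q'}$,
where $1/q+1/q'=1$. The Fourier transform of $T^s_{\sigma_j}(f,g)$ is
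supported in the closed ball of radius $2^{j+1}$, so in the $j$th term we
may replace $h$ by $\varphi_{j+1}(D)h$. Put $v_j=G_j\,\varphi_{j+1}(D)h$. For
$|x-y|<2^{-j}$ we have $\omega_j(y-\cdot)\approx\omega_j(x-\cdot)$, and so
$G_j(y)\approx G_j(x)$. Thus $v^*\lesssim Gh^*$, and Lemma
\ref{lem_Carleson} (1) with $u_j=f$ gives
\[
\Big|\int T^s_\sigma(f,g)\,h\,dx\Big|
\lesssim\sum_j\Lambda_j^{-1}\int P_jf\,|v_j|\,dx
\lesssim\|G\|_{L^q}\|h^*\|_{L^{q'}}\lesssim\|h\|_{H^{q'}} .
\]
Duality yields \eqref{goal}, and Proposition \ref{prop_vertices} is proved.
\qed

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

On each of the six polygons, $m_s$ is an affine function of $(1/p,1/q)$, and
\eqref{goal} is now known at the vertices. What remains is the standard
interpolation of an analytic family (cf.\ \cite{Calderon, SW}). We give the
details because the targets include $BMO$ and $L^r$ with $r<1$.

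Suppose that \eqref{goal} holds at two points $(1/p_l,1/q_l)$, $l=0,1$, of
the same polygon, with target exponents $r_l$ and orders $m_l$. Let
$0<\theta<1$ and
$(1/p,1/q)=(1-\theta)(1/p_0,1/q_0)+\theta(1/p_1,1/q_1)$, so that
$m=m_s(p,q)=(1-\theta)m_0+\theta m_1$. Normalize $\sigma$, $f$, $g$ as in
Section \ref{sec_vertices}. By (F4), there are bounded continuous maps
$z\mapsto f_z,g_z$ from the strip $0\le\operatorname{Re}z\le1$ to
$L^1+L^\infty$, holomorphic in the interior, such that $f_\theta=f$,
$g_\theta=g$, and
\[
\|f_{l+it}\|_{H^{p_l}}+\|g_{l+it}\|_{H^{q_l}}\lesssim1,
\qquad l=0,1,\quad t\in\R.
\]
Define
\[
\sigma^z=\sum_j2^{j(z-\theta)(m_1-m_0)}\sigma_j,\qquad
F_z=T^s_{\sigma^z}(f_z,g_z).
\]
The sum is finite, so $z\mapsto F_z\in C_b$ is bounded and continuous on the
strip and holomorphic inside. We have $F_\theta=T^s_\sigma(f,g)$. By
\eqref{pieces}, $\|\sigma^{l+it}\|_{m_l}\lesssim1$, and hence
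\begin{equation}\label{boundary}
\|F_{l+it}\|_{X_{r_l}}\lesssim1,\qquad l=0,1,\quad t\in\R .
\end{equation}

There are probability measures $\lambda_0,\lambda_1$ on $\R$, depending only
on $\theta$, such that
\[
\log|E(\theta)|\le(1-\theta)\int\log|E(it)|\,d\lambda_0(t)
+\theta\int\log|E(1+it)|\,d\lambda_1(t)
\]
for every bounded continuous scalar function $E$ on the strip that is
holomorphic inside \cite[Chapter V, Lemma 4.2]{SW}. Let $\nu_x(u)$ denote
either $|u(x)|$ or $u^\#(x)$. Both are continuous seminorms on $C_b$. For
fixed $x$, the Hahn--Banach theorem provides a linear functional $\ell$ with
$|\ell|\le\nu_x$ and $\ell(F_\theta)=\nu_x(F_\theta)$. Taking
$E(z)=\ell(F_z)$ and using Jensen's inequality, we obtain
\[
\nu_x(F_\theta)\le\|\nu_x(F_{it})\|_{L^{r_0}(d\lambda_0)}^{1-\theta}
\|\nu_x(F_{1+it})\|_{L^{r_1}(d\lambda_1)}^{\theta}.
\]
H\"older's inequality in $x$ and Fubini's theorem now give
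\begin{equation}\label{threelines}
\|\nu_x(F_\theta)\|_{L^r(dx)}\le
\sup_t\|\nu_x(F_{it})\|_{L^{r_0}(dx)}^{1-\theta}\;
\sup_t\|\nu_x(F_{1+it})\|_{L^{r_1}(dx)}^{\theta}.
\end{equation}

If neither of the two points is the origin, then $r_0,r_1<\infty$, and
\eqref{goal} at $(1/p,1/q)$ follows from \eqref{boundary} and
\eqref{threelines} with $\nu_x(u)=|u(x)|$. So, within each polygon,
\eqref{goal} passes to convex combinations of points other than the origin.
This settles II--VI.

For the two points $(0,0)$ and $(1/2,0)$, take $\nu_x(u)=u^\#(x)$. Then
\eqref{boundary}, \eqref{threelines}, and (F1) give
$\|F_\theta^\#\|_{L^p}\lesssim1$. Since $F_\theta\in L^p$ by
\eqref{pointwise}, it follows from (F1) that $\|F_\theta\|_{L^p}\lesssim1$.
Thus \eqref{goal} holds on this side of the square I, and by symmetry on the
side from $(0,0)$ to $(0,1/2)$. Every other point of I is a convex
combination of $(1/2,1/2)$ and nonzero points of these two sides. Hence
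\eqref{goal} holds for all $1\le p,q\le\infty$.

Finally, let $\sigma\in S^m_{1,0}(\R^{2n})$ be arbitrary,
$f\in\calS\cap H^p$, and $g\in\calS\cap H^q$. We have
$\|\sigma\Phi_J\|_m\lesssim\|\sigma\|_m$ uniformly in $J$, and
$T^s_{\sigma\Phi_J}(f,g)\to T^s_\sigma(f,g)$ uniformly on $\R^n$ as
$J\to\infty$, by dominated convergence. So \eqref{goal} passes to the limit,
by Fatou's lemma if $r<\infty$ and by convergence of the mean oscillation on
each ball if $r=\infty$. Theorem \ref{thm_main} follows. \qed

\begin{rem}
(1) At $(p,q)=(1,\infty)$ the function $f$ entered only through
$\|f^*\|_{L^1}$, which is controlled by the norm of the local Hardy space
$h^1$ \cite{Goldberg}. So the bound in $h^1\times L^\infty\to L^1$ of
\cite[Theorem 5.1]{KMST} is also recovered.

(2) No curvature of the phase was used. The proof applies to
$e^{i(\phi_1(\xi)+\phi_2(\eta))}\sigma(\xi,\eta)$ whenever the $\phi_l$ are
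real, smooth away from the origin, and satisfy
$|\partial^\alpha\phi_l(\xi)|\le C_\alpha|\xi|^{s-|\alpha|}$ for all
$\alpha$. Two changes are needed. The function $\chi$ of Section
\ref{sec_local} becomes the bounded family
$2^{-ks}\phi_l(2^k\xi)(\varphi-\varphi_{-1})(\xi)$. In Lemma
\ref{lem_Carleson} (2), the transpose of $S_j$ has the phase $\phi_l(-\xi)$,
which is of the same type.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BRRS}
A. Bergfeldt, S. Rodr\'iguez-L\'opez, D. Rule, and W. Staubach,
Multilinear oscillatory integrals and estimates for coupled systems of
dispersive PDEs, Trans. Amer. Math. Soc. \textbf{376} (2023), 7555--7601.

\bibitem{Calderon}
A. P. Calder\'on, Intermediate spaces and interpolation, the complex method,
Studia Math. \textbf{24} (1964), 113--190.

\bibitem{CM-Ast}
R. R. Coifman and Y. Meyer, Au del\`a des op\'erateurs
pseudo-diff\'erentiels, Ast\'erisque \textbf{57} (1978).

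\bibitem{CM-AIF}
R. R. Coifman and Y. Meyer, Commutateurs d'int\'egrales singuli\`eres et
op\'erateurs multilin\'eaires, Ann. Inst. Fourier (Grenoble) \textbf{28}
(1978), 177--202.

\bibitem{DN}
P. D'Ancona and F. Nicola, Sharp $L^p$ estimates for Schr\"odinger groups,
Rev. Mat. Iberoam. \textbf{32} (2016), 1019--1038.

\bibitem{FS}
C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Goldberg}
D. Goldberg, A local version of real Hardy spaces,
Duke Math. J. \textbf{46} (1979), 27--42.

\bibitem{GP}
L. Grafakos and M. M. Peloso, Bilinear Fourier integral operators,
J. Pseudo-Differ. Oper. Appl. \textbf{1} (2010), 161--182.

\bibitem{GT}
L. Grafakos and R. H. Torres, Multilinear Calder\'on--Zygmund theory,
Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{JJ}
S. Janson and P. W. Jones, Interpolation between $H^p$ spaces: the complex
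method, J. Funct. Anal. \textbf{48} (1982), 58--80.

\bibitem{JN}
A. Jensen and S. Nakamura, $L^p$-mapping properties of functions of
Schr\"odinger operators and their applications to scattering theory,
J. Math. Soc. Japan \textbf{47} (1995), 253--273.

\bibitem{KMST}
T. Kato, A. Miyachi, N. Shida, and N. Tomita, Bilinear oscillatory Fourier
multipliers, arXiv:2404.10488.

\bibitem{KMST2}
T. Kato, A. Miyachi, N. Shida, and N. Tomita, On some bilinear Fourier
multipliers with oscillating factors, II, Studia Math. (2025),
doi:10.4064/sm241227-12-3; arXiv:2412.20010.

\bibitem{KMT}
T. Kato, A. Miyachi, and N. Tomita, Estimates for some bilinear wave
operators, Rev. Mat. Iberoam. \textbf{40} (2024), 1571--1608.

\bibitem{Miyachi}
A. Miyachi, On some singular Fourier multipliers,
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 267--315.

\bibitem{PRS}
M. Pramanik, K. M. Rogers, and A. Seeger, A Calder\'on--Zygmund estimate
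with applications to generalized Radon transforms and Fourier integral
operators, Studia Math. \textbf{202} (2011), 1--15.

\bibitem{RRS}
S. Rodr\'iguez-L\'opez, D. Rule, and W. Staubach, A Seeger--Sogge--Stein
theorem for bilinear Fourier integral operators, Adv. Math. \textbf{264}
(2014), 1--54.

\bibitem{Sjolin}
P. Sj\"olin, An $H^p$ inequality for strongly singular integrals,
Math. Z. \textbf{165} (1979), 231--238.

\bibitem{Stein}
E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality,
and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\bibitem{SW}
E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on
Euclidean Spaces}, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
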